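\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\tri}[1]{\mathord{\text{\tikz[x=.55em,y=.55em]{%
  \fill (0,0) circle[radius=.1em] (1,0) circle[radius=.1em]
        (.5,.86) circle[radius=.1em];#1}}}}
\DeclareRobustCommand{\ev}{\tri{\draw[line width=.08em] (0,0)--(1,0);}}
\let\eps=\varepsilon
\let\setminus=\smallsetminus

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}{Question}[section]

\begin{document}
\title[Tetrahedra in quasirandom hypergraphs without regularity]
{Tetrahedra in quasirandom hypergraphs\\ without the regularity method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Tur\'an problem for quasirandom $3$-uniform hypergraphs.
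Suppose that between every set $X$ of vertices and every set $P$ of ordered
pairs an $n$-vertex hypergraph has $(1/2+\eps)|X||P|\pm\eta n^3$ hyperedges.
Reiher, R\"odl, and Schacht proved that it then contains a tetrahedron,
provided that $\eta$ is small and $n$ is large in terms of $\eps>0$. Their
proof, like the recent proofs of a stronger result, rests on the hypergraph
regularity method. We give a short self-contained proof by double counting
and induction. It needs only the lower bound on the number of hyperedges and
works with $\eta=2^{-O(1/\eps^2)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Extremal problems for hypergraphs}
The \emph{Tur\'an density} of a graph or hypergraph $F$ is the limit, as
$n\to\infty$, of the largest edge density that can be reached on $n$ vertices
without creating a copy of $F$. For graphs it is determined by the theorems of
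Tur\'an~\cite{Tu41} and of Erd\H os and Stone~\cite{ErSt46}. For hypergraphs
it is unknown even in the case of the \emph{tetrahedron} $K_4^{(3)}$, which
consists of all four triples on four vertices. Keevash~\cite{Ke11} surveys
this subject.

All hypergraphs $H=(V,E)$ below are $3$-uniform and have a finite nonempty
vertex set. We write $xyz\in E$ if $\{x,y,z\}$ is a hyperedge, which entails
that $x$, $y$, and $z$ are distinct.

\subsection{Quasirandom hypergraphs}
Erd\H os and S\'os~\cite{ErSo82} proposed to restrict Tur\'an's problem to
hypergraphs that are dense on every large set of vertices. Reiher, R\"odl, and
Schacht~\cite{RRS} studied a stronger condition, in which sets of vertices are
tested against sets of pairs.

\begin{dfn}\label{dfn:qr}
Let $H=(V,E)$ be a hypergraph on $n$ vertices. For $X\subseteq V$ and
$P\subseteq V\times V$ put
\[
  e(X,P)=\big|\{(x,(y,z))\in X\times P\colon xyz\in E\}\big|\,.
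\]
We call $H$ \emph{$(d,\eta,\ev)$-dense} if all such $X$ and $P$ satisfy
\begin{equation}\label{eq:dense}
  e(X,P)\ge d\,|X||P|-\eta n^3\,.
\end{equation}
If they also satisfy $e(X,P)\le d\,|X||P|+\eta n^3$, then $H$ is
\emph{$(d,\eta,\ev)$-quasirandom}.
\end{dfn}

A construction of R\"odl~\cite{Ro86} shows that $d=1/2$ does not force a
tetrahedron.

\begin{exmp}\label{ex:rodl}
Toss a fair coin for every pair from $\{1,\dots,n\}$, and let $i<j<k$ form a
hyperedge when the tosses for $ij$ and $ik$ disagree. Among the three pairs
joining the smallest of four vertices to the others, two have the same outcome,
so no tetrahedron arises. For fixed $\eta>0$ this hypergraph is
$(1/2,\eta,\ev)$-quasirandom with probability tending to $1$
(see~\cite[Example~1.6]{RRS}).
\end{exmp}

The main theorem of~\cite{RRS} states that every larger density suffices.

\begin{thm}[Reiher, R\"odl, and Schacht]\label{thm:RRS}
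Given $\eps>0$, one can choose $\eta>0$ and $n_0$ so that all
$(1/2+\eps,\eta,\ev)$-quasirandom hypergraphs on $n\ge n_0$ vertices contain a
tetrahedron.
\end{thm}

The original proof applies the hypergraph regularity lemma, transfers the
density condition to a reduced hypergraph, finds a suitable configuration
there, and finishes with an embedding lemma. The reduction can now be quoted in
general form from Reiher~\cite{Re20} or, in terms of palettes, from
Lamaison~\cite{La24}, but these results are themselves proved by the regularity
method. Recently Kielak, Kr\'al', Lamaison, Liu, Shu, and Wu~\cite{KKLLSW} and,
independently, Buci\'c~\cite{Bu26} showed that $1/2$ is the threshold even
under the weaker condition of Erd\H os and S\'os. This implies
Theorem~\ref{thm:RRS}. Both of their proofs start from Lamaison's theorem and
are computer assisted.

Our purpose is to prove Theorem~\ref{thm:RRS} directly from
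Definition~\ref{dfn:qr}, without appealing to any other result. The argument
gives the following explicit version.

\begin{thm}[Main result]\label{thm:main}
For $0<\eps\le 1/2$ set
\[
  k=\Big\lceil\frac1{4\eps^2}\Big\rceil
  \qquad\text{and}\qquad
  \eta=\frac{\eps}{3^{k+1}}\,.
\]
Then every $(1/2+\eps,\eta,\ev)$-dense hypergraph contains a tetrahedron.
\end{thm}

Since~\eqref{eq:dense} remains true when $d$ is decreased,
Theorem~\ref{thm:RRS} follows for every $\eps>0$, with $n_0=1$.

The idea is to examine how dense the link of a vertex can be between two sets
of vertices. In a tetrahedron-free hypergraph, an approximate upper bound
$p\ge 1/2$ on these densities improves itself to $p-2\eps^2$, at the price of
roughly tripling the error. Starting from the trivial bound $p=1$ we get down
to $1/2$, which is less than the density of the hypergraph.

The comparison of two links behind this improvement is adapted from the count
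of codegrees around an independent set in Steps~2 and~3 of the proof
of~\cite[Lemma~3.1]{RRS}. What is new is that the count is carried out in $H$
itself. For this we measure the error by a one-sided variant of the cut norm of
Frieze and Kannan~\cite{FK99}, and we replace the choice of a maximum codegree
by an induction on $p$, in the spirit of density increment
arguments~\cite{Roth}. The regularity lemma, the reduced hypergraph, the
pigeonhole argument on its independent sets, and the embedding lemma are then
no longer needed.

Section~\ref{sec:links} introduces the notation for links, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:K4}. Some quantitative
remarks follow in Section~\ref{sec:conc}.

\section{Links of dense hypergraphs}\label{sec:links}

In this section and the next, $H=(V,E)$ is a $(1/2+\eps,\eta,\ev)$-dense
hypergraph on $n$ vertices, where $0<\eps\le1/2$ and $\eta>0$. For $v\in V$ and
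for sets $A,B\subseteq V$, which may overlap, let
\[
  e_v(A,B)=\big|\{(x,y)\in A\times B\colon vxy\in E\}\big|
\]
count the edges from $A$ to $B$ in the link of $v$. Note that
$e_v(A,B)=e_v(B,A)$.

\begin{dfn}\label{dfn:surplus}
The \emph{surplus} of a vertex $v$ over a real number $p$ is
\[
  s_p(v)=\max_{A,B\subseteq V}\big(e_v(A,B)-p\,|A||B|\big)\,,
\]
and the \emph{total surplus} is $S(p)=\sum_{v\in V}s_p(v)$. The \emph{deficit}
of $v$ at a set $A\subseteq V$ is
\[
  \delta_A(v)=\max_{B\subseteq V}\big((\tfrac12+\eps)|A||B|-e_v(A,B)\big)\,.
\]
\end{dfn}

Surpluses and deficits are nonnegative, because $B$ may be empty. The density
of $H$ implies that the deficits at any fixed set are small on average.

\begin{lemma}\label{lem:deficit}
Every $A\subseteq V$ satisfies $\sum_{v\in V}\delta_A(v)\le\eta n^3$.
\end{lemma}

\begin{proof}
For each $v$ choose a set $B_v$ attaining the maximum in the definition of
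$\delta_A(v)$, and let $P=\{(v,y)\colon v\in V,\ y\in B_v\}$. The sum in
question equals $(\frac12+\eps)|A||P|-e(A,P)$, which is at most $\eta n^3$
by~\eqref{eq:dense}.
\end{proof}

\section{Embedding tetrahedra}\label{sec:K4}

Theorem~\ref{thm:main} will follow by iterating one inequality for the total
surplus.

\begin{lemma}\label{lem:step}
If $H$ contains no tetrahedron and $p\ge1/2$, then
\[
  S(p-2\eps^2)\le 3S(p)+3\eta n^3\,.
\]
\end{lemma}

\begin{proof}
Fix $u\in V$ and $A,B\subseteq V$. For every $v\in V$ put
\[
  A_v=\{x\in A\colon uvx\in E\}\,,\qquad B_v=\{y\in B\colon uvy\in E\}\,,
\]
and
\[
  g(v)=|A_v||B|+|A||B_v|-|A||B|\,.
\]
We first bound $e_u(A,B)$ with the help of a single vertex $v$ and then average
over $v$.

\smallskip
\noindent\textbf{Step 1: Comparing two links.}
We claim that every $v\in V$ satisfies
\begin{equation}\label{eq:two}
  e_u(A,B)-p\,|A||B|+\eps g(v)\le 2s_p(u)+s_p(v)+\delta_A(v)+\delta_B(v)\,.
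\end{equation}
If $g(v)\le0$, then the left side is at most $s_p(u)$ and the claim holds.
Otherwise $|A_v|>|A|/2$ or $|B_v|>|B|/2$. As~\eqref{eq:two} is symmetric in $A$
and $B$, we may assume that $|A_v|>|A|/2$.

If a pair $(x,y)\in A_v\times B_v$ satisfied both $uxy\in E$ and $vxy\in E$,
then $u$, $v$, $x$, $y$ would span a tetrahedron. Hence
\begin{equation}\label{eq:free}
  e_u(A_v,B_v)+e_v(A_v,B_v)\le|A_v||B_v|\,.
\end{equation}
Moreover, the definition of the surplus gives
\begin{align*}
  e_u(A,B\setminus B_v)&\le p\,|A|\big(|B|-|B_v|\big)+s_p(u)\,,\\
  e_u(A\setminus A_v,B_v)&\le p\,\big(|A|-|A_v|\big)|B_v|+s_p(u)\,,\\
  e_v(A\setminus A_v,B_v)&\le p\,\big(|A|-|A_v|\big)|B_v|+s_p(v)\,.
\end{align*}
Adding these four inequalities, and then using $2p-1\ge0$ and $|A_v|>|A|/2$, we
get
\begin{align*}
  e_u(A,B)+e_v(A,B_v)
  &\le p\,|A||B|+\big(p\,|A|-(2p-1)|A_v|\big)|B_v|+2s_p(u)+s_p(v)\\
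  &\le p\,|A||B|+\tfrac12|A||B_v|+2s_p(u)+s_p(v)\,.
\end{align*}
Since $e_v(A,B_v)\ge(\frac12+\eps)|A||B_v|-\delta_A(v)$, it follows that
\[
  e_u(A,B)-p\,|A||B|+\eps|A||B_v|\le 2s_p(u)+s_p(v)+\delta_A(v)\,.
\]
This implies~\eqref{eq:two}, because $g(v)\le|A||B_v|$.

\smallskip
\noindent\textbf{Step 2: Averaging.}
Counting the pairs $(v,x)\in V\times A$ with $uvx\in E$ shows
\[
  \sum_{v\in V}|A_v|=e_u(V,A)\ge(\tfrac12+\eps)\,n|A|-\delta_V(u)\,,
\]
and the same holds with $B$ in place of $A$. As $|A|,|B|\le n$, we obtain
\[
  \frac1n\sum_{v\in V}g(v)\ge 2\eps|A||B|-2\delta_V(u)\,.
\]
Now average~\eqref{eq:two} over $v\in V$. The sets $A$ and $B$ do not depend on
$v$, so Lemma~\ref{lem:deficit} applies to both. Together with $2\eps\le1$ this
yields
\[
  e_u(A,B)-(p-2\eps^2)|A||B|\le 2s_p(u)+\frac{S(p)}n+2\eta n^2+\delta_V(u)\,.
\]
Since $A$ and $B$ were arbitrary, the right side is an upper bound on
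$s_{p-2\eps^2}(u)$. Summing over $u\in V$ and applying Lemma~\ref{lem:deficit}
to the set $V$, we conclude that
\[
  S(p-2\eps^2)\le 2S(p)+S(p)+2\eta n^3+\eta n^3\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ and $\eta$ be as in the theorem and suppose that $H$ contains no
tetrahedron. Put $p_i=1-2i\eps^2$, so that $p_i>1/2$ for $i<k$ and
$p_k\le1/2$. We have $S(p_0)=0$, because $e_v(A,B)\le|A||B|$ always holds.
Thus $k$ applications of Lemma~\ref{lem:step} give
\[
  S(p_k)\le(3+3^2+\dots+3^k)\,\eta n^3\,.
\]
On the other hand, taking $A=B=V$ in the definition of the surplus and
using~\eqref{eq:dense} we find
\[
  S(p_k)\ge e(V,V\times V)-\tfrac12n^3\ge(\eps-\eta)\,n^3\,.
\]
Therefore $\eps\le(1+3+\dots+3^k)\,\eta<3^{k+1}\eta=\eps$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The same proof counts tetrahedra. Under the assumptions of
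Theorem~\ref{thm:main}, their number $T$ in an $n$-vertex hypergraph exceeds
$\eta n^4/8$. Indeed, the absence of tetrahedra was used only
in~\eqref{eq:free}. In general, \eqref{eq:free} and~\eqref{eq:two} hold after
adding to their right sides the number $t(u,v)$ of ordered pairs $(x,y)$ for
which $u$, $v$, $x$, $y$ span a tetrahedron. As $\sum_{u,v}t(u,v)=24T$, the
bound in Lemma~\ref{lem:step} increases by $24T/n$. If $T\le\eta n^4/8$, this
at most doubles the term $3\eta n^3$, and the iteration ends in the
contradiction
\[
  \eps-\eta\le2(3+3^2+\dots+3^k)\,\eta=\eps-3\eta\,.
\]

Our argument does not recover the stronger theorem of~\cite{KKLLSW}
and~\cite{Bu26}. In Lemma~\ref{lem:deficit} the set $B_v$ varies with $v$, and
density on sets of vertices alone does not control such families.

Finally, the value of $\eta$ in Theorem~\ref{thm:main} is exponentially small
in $\eps^{-2}$, because every application of Lemma~\ref{lem:step} costs a
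factor of $3$. We do not know whether a polynomial dependence is possible.

\begin{quest}
Is there a constant $C$ such that for every $\eps\in(0,1/2]$ all sufficiently
large $(1/2+\eps,\eps^C,\ev)$-dense hypergraphs contain a tetrahedron?
\end{quest}

\end{document}
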